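\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\operatorname{exc}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds for Waiter-Client minor, planarity and cycle games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(1:q)$ Waiter-Client game on $K_n$, Waiter repeatedly offers $q+1$ new edges and Client keeps one of them. We determine the order of the largest complete minor that Waiter can force in Client's graph up to an additive error of $O(n/q)$, for every $q<n$. For $q$ linear in $n$ the error is a constant, and for $n^{2/3}\ll n-q\ll n$ at most two values remain. It follows that the threshold bias of the $K_t$-minor game is $n-\Theta((tn)^{2/3})$ for every $4\le t=o(\sqrt n)$, with leading constant $(3/4)^{1/3}$ when $t\to\infty$, and that the threshold bias of the non-planarity game is $n-\Theta(n^{2/3})$. This answers a question of Hefetz, Krivelevich and Tan about the critical window. We also settle the case $t=3$ asymptotically: the threshold bias for forcing a cycle is $(1.033\ldots+o(1))n$. This disproves a conjecture of Bednarska-Bzd\c{e}ga, Hefetz, Krivelevich and \L uczak.
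\end{abstract}

\section{Introduction}\label{sec:intro}

A recurring theme in the theory of positional games (see the monographs~\cite{TTT,HKSS}) is that the outcome of a biased game on $K_n$ can often be guessed from a random graph of the appropriate density. This \emph{probabilistic intuition} originates in the work of Chv\'atal and Erd\H{o}s~\cite{CE} on Maker-Breaker games. We examine how accurate it is for games in which one player tries to force a complete minor, or a cycle, on the other.

Our setting is that of \emph{Waiter-Client} games, introduced by Beck~\cite{Beck} as Picker-Chooser games. Let $X$ be a finite set, let $\mathcal F\subseteq 2^X$ and let $q$ be a positive integer. A round of the $(1:q)$ game $(X,\mathcal F)$ consists of Waiter offering $q+1$ elements of $X$ that were never offered before; Client keeps one and Waiter gets the others. Once fewer than $q+1$ elements are left, they all go to Waiter. Waiter wins if Client ends up with all elements of some member of $\mathcal F$. Increasing $q$ cannot help Waiter (see~\cite{BHKL}), and the least $q$ for which Client wins is called the \emph{threshold bias}.

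The random graph to compare with is $G(n,1/(q+1))$. The threshold bias has the predicted order of magnitude for fixed graph games~\cite{BHL,Nen1}, and Nenadov~\cite{Nen2} recently proved that, for every increasing property, it is at least an absolute constant times the predicted value. Bednarska-Bzd\c{e}ga, Hefetz, Krivelevich and \L uczak~\cite{BHKL} showed that the largest component of Client's graph undergoes a phase transition around $q=n$.

Let $h(n,q)$ be the largest $t$ such that Waiter can force a $K_t$-minor in Client's graph in the $(1:q)$ game on $E(K_n)$. Hefetz, Krivelevich and Tan~\cite{HKT} proved, for large $n$, that
\begin{equation}\label{eq:old}
\begin{aligned}
h(n,q)&\ge\lfloor \eps^2\sqrt n/5\rfloor &&\text{if } q\le(1-\eps)n \text{ and } \eps\ge4n^{-1/4},\\
h(n,q)&\le 3 &&\text{if } q\ge n+n^{2/3}\log n.
\end{aligned}
\end{equation}
They also showed that Client avoids a $K_t$-minor for $q=n-\alpha$, provided that $t$ is at least a large multiple of $\log\log n/\log\log\log n$ and that $\alpha=o(n)$ is at most a small multiple of $t\log t$. To our knowledge these are the best bounds to date for $q$ close to $n$. (The Maker-Breaker, Avoider-Enforcer and Client-Waiter minor games were studied in~\cite{HKSSpcm,HKT}, and Krivelevich~\cite{Kriv} later obtained minors of order $\Theta(\sqrt n)$ in all three.)

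For comparison, Fountoulakis, K\"uhn and Osthus~\cite{FKOreg} proved that for $1\ll\lambda\ll n^{1/3}$ the largest complete minor of $G(n,1/n+\lambda n^{-4/3})$ typically has order $\Theta(\lambda^{3/2})$. It was asked in~\cite{HKT} whether the game behaves in the same way. We show that it does, and we find $h(n,q)$ much more precisely than is known for the random graph.

For $c\ge1$, let $\beta=\beta(c)$ be the largest solution of $1-\beta=e^{-c\beta}$ in $[0,1)$, and let
\[
\nu(c)=c\beta-c\beta^2/2-\beta .
\]
For fixed $c>1$, the giant component of $G(n,c/n)$ typically has about $\beta n$ vertices and about $(\beta+\nu(c))n$ edges. Given integers $1\le q<n$, we put
\begin{equation}\label{eq:def}
c=\frac{n}{q+1},\qquad \eps=c-1,\qquad T=T(n,q)=\sqrt{2n\,\nu(c)}.
\end{equation}

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for all integers $1\le q<n$,
\[
\lfloor T+1-56\eps\rfloor\ \le\ h(n,q)\ \le\ \frac32+\sqrt{T^2+\frac{21}{4}}+C\left(\min\{\eps,1\}+n^{-1/2}\right).
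\]
In particular, $h(n,q)=T+O(n/q)$.
\end{theorem}

Expanding $\nu$ near $1$ and near infinity gives
\begin{equation}\label{eq:Tasym}
T=\left(\tfrac{2}{\sqrt3}+O(\eps)\right)\eps^{3/2}\sqrt n\quad\text{as }\eps\to0,
\qquad
T=(1+o(1))\frac{n}{\sqrt{q+1}}\quad\text{for }q=o(n).
\end{equation}
Hence $h(n,q)=(1+o(1))T$ whenever $q\to\infty$ and $n-q\gg n^{2/3}$. In the range $n^{2/3}\ll n-q\ll n$, the theorem reads
\begin{equation}\label{eq:two}
\lfloor T+1-o(1)\rfloor\le h(n,q)\le\lfloor T+3/2+o(1)\rfloor .
\end{equation}
This leaves at most two values, and only one if the fractional part of $T$ stays in a closed subinterval of $(0,1/2)$. Far from the phase transition, Waiter does better than the probabilistic intuition suggests: for $1\ll q\ll n$, the largest complete minor of $G(n,1/(q+1))$ is typically smaller than $T$ by a factor of about $\sqrt{\log(n/q)}$, see~\cite{FKO}.

Theorem~\ref{th:main} locates the threshold bias inside the critical window. The bounds~\eqref{eq:old} did not decide, for any fixed $t\ge4$, on which side of $n$ it lies.

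\begin{corollary}\label{cor:threshold}
Let $4\le t=t(n)=o(\sqrt n)$ and let $b_t$ be the threshold bias of the Waiter-Client $K_t$-minor game on $E(K_n)$. Then
\[
(1-o(1))\left(\tfrac34(t^2-3t-3)\right)^{1/3}\le\frac{n-b_t}{n^{2/3}}\le(1+o(1))\left(\tfrac34(t-1)^2\right)^{1/3}.
\]
\end{corollary}

\begin{corollary}\label{cor:planar}
For sufficiently large $n$, the threshold bias of the Waiter-Client non-planarity game on $E(K_n)$ is between $n-2.29\,n^{2/3}$ and $n-1.31\,n^{2/3}$.
\end{corollary}

When $q$ is bounded, the error term $O(n/q)$ is as large as $T$. The next result shows that this cannot be avoided, as branch sets have integer sizes. It gives $h(n,q)$ asymptotically unless $q+1$ is a perfect square.

\begin{proposition}\label{prop:fixed}
For every fixed $q\ge1$,
\[
(1-o(1))\frac{n}{\lfloor\sqrt{q+1}\rfloor+1}\le h(n,q)\le\frac{n}{\lceil\sqrt{q+1}\rceil}+O(\log n).
\]
\end{proposition}

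It remains to consider $t=3$, that is, the game in which Waiter tries to force a cycle. It was proved in~\cite{BHKL} that Client can avoid cycles if $q\ge1.1n$, and conjectured there that $q\ge(1+o(1))n$ suffices. Accordingly, it was predicted in~\cite{HKT} that the threshold bias for forcing an odd cycle is $(1+o(1))n$. Both statements turn out to be false. In fact, the first moment bound is asymptotically tight for every prescribed set of cycle lengths.

\begin{theorem}\label{th:cycles}
Fix a non-empty set $L\subseteq\{3,4,\ldots\}$, and let
\[
\mu_L(x)=\sum_{k\in L}\frac{x^k}{2k},\qquad x_L=\sup\{x\ge0:\mu_L(x)<1\}.
\]
The threshold bias of the game on $E(K_n)$ in which Waiter tries to force a cycle whose length is in $L$ is $(1/x_L+o(1))n$.
\end{theorem}

For all cycles, $x_L$ solves $-\log(1-x)-x-x^2/2=2$, and $1/x_L=1.033\ldots$. For odd cycles, it solves $\operatorname{artanh}x-x=2$, and $1/x_L=1.005\ldots$. For triangles, $1/x_L=6^{-1/3}$. Together with Corollary~\ref{cor:threshold}, this shows that for large $n$ we have $h(n,q)=3$ throughout the range $n-0.9\,n^{2/3}\le q\le1.033n$, whereas $h(n,q)\le2$ for $q\ge1.034n$.

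\section{Preliminaries}\label{sec:prelim}

All logarithms are natural. We write $r=q+1$ for the number of elements offered in a round. During a game on $E(K_n)$, Client's graph is denoted by $G_C$, and an edge is \emph{free} if it has not been offered yet. For disjoint vertex sets $A$ and $B$, the number of free edges between them is $e_F(A,B)$. A $K_t$-minor consists of $t$ disjoint connected vertex sets, its \emph{branch sets}, with an edge between every two of them.

For $0<\rho<1$, let
\[
\varphi_\rho(x)=x+\rho\log(1-x)\quad(0\le x<1),\qquad I(\rho)=\int_0^1\max\{\varphi_\rho(x),0\}\,dx .
\]
The function $\varphi_\rho$ is concave, and it is positive exactly on $(0,\beta)$, where $\beta=\beta(1/\rho)$. Both $\beta$ and $I(\rho)$ decrease as $\rho$ increases. Integration gives $I(\rho)=\beta-\beta^2/2-\rho\beta=\rho\,\nu(1/\rho)$. Thus, for $r<n$,
\begin{equation}\label{eq:TI}
T^2=2n^2I(r/n)/r .
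\end{equation}
Moreover, $1/\rho=\sum_{k\ge0}\beta^k/(k+1)\ge1/(1-\beta/2)$ and $\varphi_\rho(x)\le(1-\rho)x$. Writing $\delta=1-\rho$, we obtain
\begin{equation}\label{eq:beta}
\beta\le2\delta\qquad\text{and}\qquad I(\rho)\le\delta\beta^2/2\le2\delta^3 .
\end{equation}

\medskip

Our main tool on Client's side is the following criterion. A function $f:2^X\to\mathbb R$ is \emph{supermodular} if $f(A\cup\{x\})-f(A)\le f(B\cup\{x\})-f(B)$ whenever $A\subseteq B\subseteq X\setminus\{x\}$. For a set $Y$, let $Y_p$ be the random subset containing each element independently with probability $p$.

\begin{theorem}\label{th:super}
Let $f:2^X\to\mathbb R$ be non-decreasing and supermodular, and let $p=1/(q+1)$. In the $(1:q)$ Waiter-Client game on $X$, Client can ensure that his final set $X_C$ satisfies $f(X_C)\le\E f(X_p)$.
\end{theorem}

The proof is the potential method of Erd\H{o}s and Selfridge~\cite{ES}, combined with the convexity that underlies pipage rounding in submodular optimization~\cite{AS,CCPV}.

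\begin{proof}
If $Y$ is Client's current set and $F$ is the set of free elements, let $\Psi=\E f(Y\cup F_p)$. Initially $\Psi=\E f(X_p)$, and $f(Y)\le\Psi$ at all times. It therefore suffices to show that Client can prevent $\Psi$ from increasing in any round.

Suppose that Waiter offers $S$. The function $g(R)=\E f(Y\cup R\cup(F\setminus S)_p)$, defined for $R\subseteq S$, is supermodular. Hence $g(R)\ge g(\emptyset)+\sum_{x\in R}(g(\{x\})-g(\emptyset))$. As $p|S|=1$, we get
\[
\Psi=\E g(S_p)\ge g(\emptyset)+p\sum_{x\in S}\big(g(\{x\})-g(\emptyset)\big)=\frac1{|S|}\sum_{x\in S}g(\{x\}).
\]
If Client keeps $x$, the new potential is $g(\{x\})$. So he chooses an $x$ minimizing this value.
\end{proof}

Taking $f(Y)$ to be the number of members of $\mathcal F$ contained in $Y$, we recover Beck's criterion.

\begin{corollary}[\cite{TTT}]\label{cor:beck}
If $\sum_{A\in\mathcal F}(q+1)^{-|A|}<1$, then Client wins the $(1:q)$ Waiter-Client game $(X,\mathcal F)$.
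\end{corollary}

We will apply Theorem~\ref{th:super} to the \emph{excess} of a graph $G$,
\[
\ex(G)=e(G)-v(G)+\tau(G),
\]
where $\tau(G)$ is the number of components of $G$ that are trees. Equivalently, $\ex(G)$ is the sum of $\max\{e(H)-v(H),0\}$ over the components $H$ of $G$. Adding an edge $uv$ raises the excess by $1$ if each of $u$ and $v$ lies in a component containing a cycle, and does not change it otherwise. This condition is preserved when further edges are added, so the excess is a non-decreasing supermodular function of the edge set. Also, if $G$ has a connected graph $H$ as a minor, then
\begin{equation}\label{eq:minor}
\ex(G)\ge e(H)-v(H).
\end{equation}

The excess of random graphs was studied in depth in~\cite{JKLP}, and was used to bound their minors in~\cite{FKOreg}. We need an estimate of its expectation that is uniform in $p$, so we include a proof.

\begin{lemma}\label{lem:excess}
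Let $1\le q<n$ and $p=1/r$, and let $c$ and $\eps$ be as in~\eqref{eq:def}. The following hold, with absolute implied constants.
\begin{description}
\item[(a)] $\E\ex(G(n,p))\le n\nu(c)+O(n/\sqrt r)$.
\item[(b)] If $\eps\le1/4$, then $\E\ex(G(n,p))\le n\nu(c)+3/2+O(\eps+n^{-1/2})$.
\end{description}
\end{lemma}

\begin{proof}
The expected number of tree components of order $k\le n$ is
\[
\tau_k=\binom nk k^{k-2}p^{k-1}(1-p)^{m_k},\qquad\text{where } m_k=kn-\frac{k^2+3k-2}{2}\ge0 .
\]
We compare it with $\sigma_k=nk^{k-2}c^{k-1}e^{-ck}/k!$. For $0\le y\le1$ we have the classical identities
\[
\sum_{k\ge1}\frac{k^{k-1}}{k!}(ye^{-y})^k=y,\qquad \sum_{k\ge1}\frac{k^{k-2}}{k!}(ye^{-y})^k=y-\frac{y^2}{2}.
\]
The number $y=c(1-\beta)\le1$ satisfies $ye^{-y}=ce^{-c}$, and so
\begin{equation}\label{eq:sums}
\sum_{k\ge1}k\sigma_k=n(1-\beta),\qquad\sum_{k\ge1}\sigma_k=n\left(\nu(c)+1-\frac c2\right).
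\end{equation}
Since the expected number of edges is $c(n-1)/2$, it follows that
\begin{equation}\label{eq:exc}
\E\ex(G(n,p))\le n\nu(c)-\frac c2+\sum_{k=1}^n(\tau_k-\sigma_k).
\end{equation}
Note also that
\begin{equation}\label{eq:ratio}
\frac{\tau_k}{\sigma_k}=e^{ck}(1-p)^{m_k}\prod_{i=1}^{k-1}\left(1-\frac in\right).
\end{equation}

For $k\le\sqrt r$, the ratio~\eqref{eq:ratio} is at most $e^{ck-pm_k}\le e^{2k^2/r}=1+O(k/\sqrt r)$. By~\eqref{eq:sums}, these $k$ contribute at most $O(n/\sqrt r)$ to~\eqref{eq:exc}. Every graph on $n$ vertices has at most $n/\sqrt r$ components of order greater than $\sqrt r$, so $\sum_{k>\sqrt r}\tau_k\le n/\sqrt r$. This proves (a).

Now let $\eps\le1/4$. Applying $\log(1-x)\le-x-x^2/2$ in~\eqref{eq:ratio} gives
\[
\log(\tau_k/\sigma_k)\le y_k+z_k+O(k^2/n^2),
\]
where
\[
y_k=\frac{\eps k^2}{2n}-\frac{k^3}{6n^2},\qquad z_k=\frac{(1+3c-c^2)k-2c}{2n}.
\]
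Here $0\le z_k=O(k/n)$. Hence $\tau_k\le\sigma_ke^{y_k}(1+w_k)$, where $w_k=z_k+C'k^2/n^2$ for an absolute constant $C'>0$. If $y_k>0$, then $k<3\eps n$ and thus $w_k=O(\eps)$. Therefore
\begin{equation}\label{eq:split}
\sum_{k=1}^n(\tau_k-\sigma_k)\le\sum_{k=1}^n\sigma_kw_k+(1+O(\eps))\sum_{k:\,y_k>0}\sigma_k(e^{y_k}-1).
\end{equation}
Stirling's formula and the inequality $\log(1+\eps)\le\eps-\eps^2/2+\eps^3/3$ yield
\[
\sigma_k\le\frac{n}{\sqrt{2\pi}}\,k^{-5/2}e^{-(\eps^2/2-\eps^3/3)k}.
\]
In particular, $\sum_{k\le n}\sigma_kk^2/n^2=O(n^{-1/2})$. By~\eqref{eq:sums}, and since $\beta$ and $\nu(c)$ are $O(\eps)$, we have $\sum_{k\ge1}\sigma_kz_k=3/2-1/2+O(\eps)$. So the first sum on the right of~\eqref{eq:split} is at most $1+O(\eps+n^{-1/2})$.

The second sum is empty if $\eps=0$. Otherwise, note that $y_k\le3\eps^2k/8$, and so $e^{y_k}-1\le y_ke^{y_k}\le\frac{\eps k^2}{2n}e^{3\eps^2k/8}$ whenever $y_k>0$. With $\gamma=\eps^2/8-\eps^3/3>0$, the second sum is thus at most
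\[
\frac{\eps}{2\sqrt{2\pi}}\int_0^\infty x^{-1/2}e^{-\gamma x}\,dx=\frac{\eps}{2\sqrt{2\gamma}}=\left(1-\frac{8\eps}3\right)^{-1/2}=1+O(\eps).
\]
Substituting these bounds in~\eqref{eq:exc} proves (b).
\end{proof}

Section~\ref{sec:minors} contains the proofs of Theorem~\ref{th:main}, of its two corollaries and of Proposition~\ref{prop:fixed}. Theorem~\ref{th:cycles} is proved in Section~\ref{sec:cycles}, and Section~\ref{sec:open} lists what is left open.

\section{Minor and non-planarity games}\label{sec:minors}

Waiter will grow all the branch sets at the same time, in breadth-first order, so that every two of them are left with $r$ free edges between them. He then spends one round on each pair. This last step is the same as in~\cite{HKT}. The growth procedure is related to the tree-building strategy of~\cite{BHKL} and to the analysis of graph searches in random graphs in~\cite{KS}.

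We first describe a single growth step. Waiter keeps a set $U$ of \emph{unused} vertices, which only shrinks, and some vertex-disjoint trees of $G_C$ outside $U$. All edges inside $U$ are free, and each tree starts as one vertex whose edges to $U$ are all free. To \emph{extend} a tree $B$, Waiter lists the free edges between $B$ and $U$, with the edges at older vertices of $B$ coming first, and offers the first $r$ of them. The endpoint in $U$ of the edge Client keeps is then moved from $U$ to $B$.

A vertex of $B$ is \emph{fresh} if no edge at it has been offered since it joined $B$. All edges between a fresh vertex and $U$ are free. Let
\[
a(B)=e_F(B,U)/|U|.
\]

\begin{claim}\label{cl:step}
Suppose that Waiter plays only extension steps, and let $u=|U|\ge2$.
\begin{description}
\item[(i)] Every tree $B$ has at least $a(B)-1$ fresh vertices.
\item[(ii)] If $a(B)\ge r/u$, then Waiter can extend $B$. Doing so adds at least $1-(r+1)/u$ to $a(B)$, and subtracts at most $1/u$ from $a(B')$ for every other tree $B'$.
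\end{description}
\end{claim}

\begin{proof}
Because of the order in which edges are offered, at most one non-fresh vertex of each tree has a free edge to $U$. This proves (i). It also shows that the numbers of free edges from the vertices of $U$ to a given tree differ by at most $1$, and this remains true immediately after an offer. Removing one vertex from $U$ therefore lowers their average by at most $1/u$. When $B$ is extended, the offer itself lowers $a(B)$ by $r/u$, and the new vertex of $B$, being fresh, raises it by $1$. This proves (ii).
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{th:main}}
We begin with the lower bound. Let $t=\lfloor T-56\eps\rfloor$. We may assume that $t\ge1$, so that $\eps>0$, and we have to force a $K_{t+1}$-minor. Let $\rho=r/n$, $\delta=1-\rho$ and $\beta=\beta(c)$. Squaring $t+56\eps\le T$, and using~\eqref{eq:TI} and $\eps r=\delta n$, we obtain
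\begin{equation}\label{eq:key}
rt^2+112\,\delta nt\le2n^2I(\rho).
\end{equation}
By~\eqref{eq:beta}, this implies that
\begin{equation}\label{eq:small}
t/\delta\le\delta n/28 .
\end{equation}
Waiter's strategy has three stages.

\medskip
\noindent\textbf{Stage I:} Starting from one vertex, with all other vertices in $U$, Waiter extends a single tree $B$ for $\lceil3t/\delta\rceil$ rounds. He then picks $t$ fresh vertices $v_1,\ldots,v_t$ of $B$ and sets $B_0=B\setminus\{v_1,\ldots,v_t\}$.

\medskip
\noindent\textbf{Stage II:} Waiter starts $t$ new trees $B_i=\{v_i\}$ and plays $m$ phases, where $m$ is defined below. In each phase he extends $B_1,\ldots,B_t$ once each, in this order.

\medskip
\noindent\textbf{Stage III:} For every $1\le i<i'\le t$, Waiter offers $r$ free edges between $B_i$ and $B_{i'}$.

\medskip
Fresh vertices are leaves of $B$ whose parents are not fresh. Hence $B_0$ is connected in $G_C$ and contains a neighbor of each $v_i$. So, if Waiter can carry out all three stages, then $B_0,B_1,\ldots,B_t$ are the branch sets of a $K_{t+1}$-minor. We check the stages in turn.

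Throughout Stage I we have $|U|\ge n-5t/\delta$. By~\eqref{eq:small}, it follows that $|U|-r-1\ge\delta n-6t/\delta\ge\delta n/3$. Initially $a(B)=1$. By Claim~\ref{cl:step}, every extension is thus possible and increases $a(B)$ by at least $\delta/3$. At the end $a(B)\ge t+1$, so $B$ has at least $t$ fresh vertices.

Let $N=|U|-t$, where $U$ is taken at the start of Stage II. Then $n-6t/\delta\le N\le n$, and $r+t<N$ by~\eqref{eq:small}. Put
\[
\rho'=\frac{r+t}{N}\in(\rho,1),\qquad\beta'=\beta(1/\rho')\le\beta,\qquad m=\lfloor\beta'N/t\rfloor .
\]
For $1\le j\le m$, before every step of phase $j$ we have $|U|\ge u_j:=N-(j-1)t$, and $u_j>t\ge1$. Let $\alpha_0=0$ and $\alpha_j=\alpha_{j-1}+1-(r+t)/u_j$. Comparing a sum with an integral, we get
\begin{equation}\label{eq:alpha}
\alpha_j\ge j-\frac{r+t}{t}\int_0^{jt}\frac{dy}{N-y}=\frac Nt\,\varphi_{\rho'}\!\left(\frac{jt}{N}\right)\ge0\qquad(1\le j\le m).
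\end{equation}

We show by induction that phase $j$ can be played and that $a(B_i)\ge1+\alpha_j$ for all $i$ at its end. The bound holds for $j=0$. By Claim~\ref{cl:step}, from the start of phase $j$ until its own turn, $B_i$ satisfies
\[
a(B_i)\ge1+\alpha_{j-1}-\frac{t}{u_j}=\alpha_j+\frac{r}{u_j}\ge\frac r{|U|},
\]
so it can be extended. From its turn until the end of the phase, it satisfies $a(B_i)\ge2+\alpha_{j-1}-(r+t)/u_j=1+\alpha_j$. This completes the induction, and shows that $a(B_i)\ge\alpha_j$ before every step of phase $j$.

Now fix distinct $i,i'\in\{1,\ldots,t\}$. When a vertex joins $B_i$ in phase $j$, it has free edges to all fresh vertices of $B_{i'}$, and there are at least $\alpha_j-1$ of those. These edges no longer meet $U$, so they stay free until Stage III. The same holds with $i$ and $i'$ exchanged, and no edge is counted twice. At the end of Stage II we therefore have
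\[
e_F(B_i,B_{i'})\ge2\sum_{j=1}^m(\alpha_j-1).
\]
For $0<y<\beta'$, the set $\{x:\varphi_{\rho'}(x)>y\}$ is a possibly empty subinterval of $(0,\beta')$. If its length is $\ell$, then it contains at least $\ell N/t-1$ multiples of $t/N$. Since $\varphi_{\rho'}\le\beta'$, integrating over $y$ gives
\[
\sum_{j=1}^m\varphi_{\rho'}(jt/N)\ge\frac Nt I(\rho')-\beta'.
\]
Together with~\eqref{eq:alpha} and $\beta'\le2\delta$, this yields
\begin{equation}\label{eq:free}
e_F(B_i,B_{i'})\ge\frac{2N^2I(\rho')}{t^2}-\frac{4\beta'N}{t}\ge\frac{2N^2I(\rho')-8\delta nt}{t^2}.
\end{equation}

It remains to compare $N^2I(\rho')$ with $n^2I(\rho)$. We have
\[
-\int_0^\beta\log(1-x)\,dx=\beta+(1-\beta)\log(1-\beta)\le\beta^2\le4\delta^2,
\]
and so $I(\rho')\ge\int_0^\beta\varphi_{\rho'}(x)\,dx\ge I(\rho)-4\delta^2(\rho'-\rho)$. Moreover,
\[
N(\rho'-\rho)=t+\rho(n-N)\le7t/\delta,\qquad N^2\ge n^2-12nt/\delta,\qquad I(\rho)\le2\delta^2 .
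\]
Hence
\[
N^2I(\rho')\ge N^2I(\rho)-28\,\delta nt\ge n^2I(\rho)-52\,\delta nt .
\]
By~\eqref{eq:free} and~\eqref{eq:key}, we conclude that
\[
e_F(B_i,B_{i'})\ge\frac{2n^2I(\rho)-112\,\delta nt}{t^2}\ge r .
\]
Thus Waiter can play Stage III, and the lower bound follows.

\medskip
We turn to the upper bound. By Theorem~\ref{th:super} and Lemma~\ref{lem:excess}, Client can ensure that
\begin{equation}\label{eq:client}
\ex(G_C)\le\frac{T^2}{2}+\frac32+\eta
\end{equation}
at the end of the game, where $\eta\ge0$ satisfies $\eta=O(\eps+n^{-1/2})$ if $\eps\le1/4$, and $\eta=O(n/\sqrt r)$ otherwise. In the latter case $\eta=O(T)$, by~\eqref{eq:TI} and since $I(r/n)\ge I(4/5)>0$.

If $G_C$ has a $K_k$-minor, then $k(k-3)/2\le\ex(G_C)$ by~\eqref{eq:minor}. Writing $R=\sqrt{T^2+21/4}$, we get $(k-3/2)^2\le R^2+2\eta$, and hence $k\le3/2+R+\eta/R$. In both cases $\eta/R=O(\min\{\eps,1\}+n^{-1/2})$, as required.
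\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Corollary~\ref{cor:threshold}}
Let $q=\lfloor n-\lambda n^{2/3}\rfloor$, where $1/2\le\lambda=o(n^{1/3})$. Then $\eps=(1+o(1))\lambda n^{-1/3}=o(1)$, and $T^2=(4/3+o(1))\lambda^3$ by~\eqref{eq:Tasym}. Fix a small $\xi>0$.

If $\frac43\lambda^3=(1+\xi)(t-1)^2$, then $T+1-56\eps\ge t$ for large $n$, and Waiter wins by Theorem~\ref{th:main}. If $\frac43\lambda^3=(1-\xi)(t^2-3t-3)$, then~\eqref{eq:client} gives $\ex(G_C)<t(t-3)/2$ for large $n$, and Client wins by~\eqref{eq:minor}. The corollary follows by bias monotonicity.
\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Corollary~\ref{cor:planar}}
Since $2.29^3>12$, Corollary~\ref{cor:threshold} shows that Waiter can force a $K_5$-minor when $q\le n-2.29\,n^{2/3}$. If $q=\lfloor n-1.31\,n^{2/3}\rfloor$, then by~\eqref{eq:client} Client can ensure that $\ex(G_C)\le\frac23\cdot1.31^3+\frac32+o(1)<3$. By~\eqref{eq:minor}, his graph then has neither a $K_{3,3}$-minor nor a $K_5$-minor, so it is planar by Wagner's theorem.
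\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:fixed}}
For the upper bound, let $m=\lceil\sqrt r\rceil$, so that $(m-1)^2<r$. Let $\mathcal F$ consist of all edge sets obtained by choosing $s$ disjoint non-empty vertex sets, each of size less than $m$, and one edge between every two of them. Then
\[
\sum_{A\in\mathcal F}r^{-|A|}\le n^{ms}\left(\frac{(m-1)^2}{r}\right)^{\binom s2}<1
\]
for a suitable $s=O(\log n)$. By Corollary~\ref{cor:beck}, Client can ensure that every complete minor in his graph has fewer than $s$ branch sets of size less than $m$. Such a minor has order at most $n/m+s$.

For the lower bound, let $m=\lfloor\sqrt r\rfloor+1$, fix $\xi>0$ and let $D=4r/\xi$. Let $H$ denote the graph of all edges offered so far. Waiter forces vertex-disjoint stars on $m$ vertices, one after another, for as long as at least $\xi n$ vertices are not covered by them. To make a star, he chooses $1+(m-1)r$ uncovered vertices that have degree less than $D$ in $H$ and are at pairwise distance at least $6$ in $H$. He then offers the edges from one of them to all the others, in $m-1$ rounds.

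This keeps the maximum degree of $H$ below $D+mr$ and its girth at least $7$. Since $e(H)\le rn$, at most $\xi n/2$ vertices have degree at least $D$. So, for large $n$, the required vertices can be chosen greedily.

In the end there are at least $(1-\xi)n/m$ stars. By the girth condition, any two of them are joined by at most one edge of $H$, and hence by at least $m^2-1\ge r$ free edges. Waiter now spends one round on each pair of stars.
\hfill$\Box$

\section{Cycle games}\label{sec:cycles}

The idea behind Waiter's strategy is to make Client's graph resemble a random graph locally, while withholding every edge that would close a short cycle. In the random graph, each such edge has a chance of only $1/r$ of being present. Waiter instead collects $r$ of them and offers them all in the same round. As in~\cite{BHKL}, paths are built by forcing matchings; here we need to do this with almost no loss.

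\bigskip
\noindent\textbf{Proof of Theorem~\ref{th:cycles}}
If $x<x_L$ and $q\ge n/x$, then $\sum_{k\in L}\frac{n^k}{2k}r^{-k}\le\mu_L(x)<1$. As $K_n$ has at most $n^k/(2k)$ cycles of length $k$, Client wins by Corollary~\ref{cor:beck}.

Now fix $x>x_L$. By bias monotonicity, it suffices to show that Waiter wins when $r=\lceil n/x\rceil$ and $n$ is large. Since $\mu_L(x)>1$ (the value may be infinite), there is a finite set $L_0\subseteq L$ with $\mu_{L_0}(x)>1$. Let $K=\max L_0$. Choose an integer $M>\max\{K,x\}$ so large that, with $\theta=(1-x/M)^2$,
\begin{equation}\label{eq:M}
\sum_{k\in L_0}\frac{(M)_k}{2k}\left(\frac{\theta x}{M}\right)^k>1,
\end{equation}
where $(M)_k=M(M-1)\cdots(M-k+1)$. This is possible since the sum tends to $\mu_{L_0}(x)$ as $M\to\infty$. Implied constants in the rest of the proof may depend on $x$, $K$ and $M$.

Fix disjoint vertex sets $V_1,\ldots,V_M$ of size $s=\lfloor n/M\rfloor$, and note that $s/r\le x/M$. Call a pair of vertices \emph{close} if their distance in the current graph $G_C$ is at most $2K$. Waiter plays in two stages.

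\medskip
\noindent\textbf{Stage I:} Waiter plays one phase for each pair $\{i,j\}\subseteq[M]$, in some fixed order. In this phase he offers only edges between $V_i$ and $V_j$, never offers a close pair, and forces a matching, as described below.

\medskip
\noindent\textbf{Stage II:} Waiter offers $r$ free edges, each of which closes a cycle of $G_C$ with length in $L_0$.

\medskip
Throughout Stage I, the graph $G_C$ has girth greater than $2K$ and maximum degree less than $M$. In particular, there are at most $M^{2K}n$ close pairs.

A \emph{pattern} is a sequence $\pi=(i_1,\ldots,i_k)$ of distinct elements of $[M]$, where $1\le k\le K$. A \emph{$\pi$-path} is a path $w_1\ldots w_k$ in $G_C$ with $w_\ell\in V_{i_\ell}$ for every $\ell$. Since any two parts are joined by a matching, a $\pi$-path is determined by its first vertex. The \emph{type} of a vertex is the set of patterns $\pi$ for which it is the first vertex of a $\pi$-path. There are $O(1)$ types.

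At the start of the phase of $\{i,j\}$, Waiter splits $V_i$ and $V_j$ into classes according to their current types. He goes through all pairs of classes $P\subseteq V_i$ and $Q\subseteq V_j$, and for each of them he plays exactly
\begin{equation}\label{eq:kappa}
\kappa(P,Q)=\max\left\{0,\left\lfloor\frac{\theta|P||Q|-M^{2K}n}{r}\right\rfloor\right\}=\frac{\theta|P||Q|}{r}+O(1)
\end{equation}
rounds. In each of these rounds he offers $r$ free edges between $P$ and $Q$ that are not close pairs and whose endpoints have not yet been matched in this phase.

Let us check that this is possible. During the whole phase, the number of vertices of $P$ that get matched is at most $\sum_{Q'}|P||Q'|/r\le|P|x/M$, and the analogous bound holds for $Q$. So at any time at least $\theta|P||Q|$ edges between $P$ and $Q$ have both endpoints unmatched. At most $M^{2K}n$ of them are close pairs. Before each of the rounds in question, at most $(\kappa(P,Q)-1)r$ of them have been offered. Hence at least $r$ suitable edges remain.

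\begin{claim}\label{cl:paths}
Let $\pi=(i_1,\ldots,i_k)$ be a pattern. Once the phases of all the pairs $\{i_\ell,i_{\ell+1}\}$ have been played, the number of $\pi$-paths is $s(\theta s/r)^{k-1}+O(1)$.
\end{claim}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. For $k\ge2$, let $\{i_\ell,i_{\ell+1}\}$ be the last of these pairs to be played. At the start of its phase, let $A$ be the set of first vertices of $(i_\ell,\ldots,i_1)$-paths, and let $B$ be the set of first vertices of $(i_{\ell+1},\ldots,i_k)$-paths. By the induction hypothesis,
\[
|A|=s(\theta s/r)^{\ell-1}+O(1),\qquad|B|=s(\theta s/r)^{k-\ell-1}+O(1).
\]
The $\pi$-paths correspond bijectively to Client's edges between $A$ and $B$. Both sets are unions of classes, so by~\eqref{eq:kappa} the number of these edges is $\theta|A||B|/r+O(1)=s(\theta s/r)^{k-1}+O(1)$.
\end{proof}

Finally, we show that Waiter can play Stage II. Consider a cycle of length $k\in L_0$ in the complete graph on $[M]$; there are $(M)_k/(2k)$ of them. Write it as $i_1i_2\ldots i_ki_1$ so that $\{i_k,i_1\}$ is the last of its edges to be played, and let $\pi=(i_1,\ldots,i_k)$. Every $\pi$-path is present before the phase of $\{i_k,i_1\}$ begins. Its endpoints are close throughout that phase, so the edge joining them is still free at the end of Stage I. This edge closes a cycle of length $k$.

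Different cycles on $[M]$ give different paths of $G_C$. Since the girth of $G_C$ exceeds $2K$, different paths give different edges. By Claim~\ref{cl:paths}, the number of free edges obtained in this way is
\[
\sum_{k\in L_0}\frac{(M)_k}{2k}\,s\left(\frac{\theta s}{r}\right)^{k-1}+O(1)=(1+o(1))\,\frac r\theta\sum_{k\in L_0}\frac{(M)_k}{2k}\left(\frac{\theta x}{M}\right)^k .
\]
By~\eqref{eq:M}, this is at least $r$ for large $n$. Waiter offers $r$ of these edges and wins.
\hfill$\Box$

\section{Concluding remarks and open problems}\label{sec:open}

\noindent\textbf{The exact value.} The two sides of~\eqref{eq:two} differ by $1/2$ before rounding. The gap has a concrete source: Waiter's strategy leaves about $r/2$ free edges inside each branch set. They could be used to increase the excess, but we do not see how to use them for the minor. Is $h(n,q)\le T+1+o(1)$ in this range?

\medskip
\noindent\textbf{Fixed minors.} Corollary~\ref{cor:threshold} determines $n-b_t$ asymptotically when $t\to\infty$, but only up to a constant factor when $t\ge4$ is fixed. For instance, for large $n$ the ratio $(n-b_4)/n^{2/3}$ is between $0.9$ and $1.89$. We do not know whether it converges. The same question is open for the non-planarity game.

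\medskip
\noindent\textbf{Square biases.} If $q+1=m^2$ for a fixed integer $m\ge2$, then Proposition~\ref{prop:fixed} only places $h(n,q)/n$ between $1/(m+1)-o(1)$ and $1/m+o(1)$. Two branch sets of size $m$ have exactly $q+1$ edges between them, so Waiter has none to spare. It would be interesting to find the asymptotics of $h(n,3)$.

\end{document}
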